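# Fano hosts for derived categories via motives and twisted posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bondal's question of which derived categories embed into that of a smooth Fano variety. Such an embedding makes the motive of the visitor a direct summand of the motive of the host. We prove a converse for hosts that are generic complete intersections in toric varieties. A smooth and proper dg category over $\mathbb C$ has a smooth Fano host of this kind if and only if its integral noncommutative motive is a summand of a sum of copies of the motive of some generic toric complete intersection, which need not be Fano. An integral decomposition of a Chow motive can therefore be enough to produce a Fano host. We apply this to flag bundles, blow-ups and flops of very general complete intersections, to varieties motivated by Fermat hypersurfaces, and to rational threefolds.

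## 1. Introduction

Let $X$ be a smooth projective complex variety and let $D(X)$ denote its bounded derived category. One says that $X$ is a *Fano visitor* if $D(X)$ embeds fully faithfully into $D(F)$ for a smooth Fano variety $F$, called a *Fano host*. In 2011 Bondal asked whether every $X$ is a Fano visitor (see [KKLL]).

Moduli of bundles on a curve $C$ give the model examples. Using variation of stability, Fu, Hoskins and Pepin Lehalleur [FHP] decomposed the Chow motive of the Fano moduli space of rank $2$ bundles with fixed odd determinant into twists of motives of symmetric powers of $C$. They also found the motive of the Jacobian, integrally, in moduli spaces of parabolic bundles. On the categorical side, curves are Fano visitors [Nar, FK], and so are their symmetric powers and Jacobians [LM]. Other known visitors include smooth complete intersections in projective space [KKLL], further zero loci [KL], general Enriques surfaces [Kuz] and Fano schemes of lines on cubics [BFR].

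In these results the host comes from the particular geometry of the visitor. An embedding of categories always splits off the corresponding noncommutative motive. Our aim is to go in the opposite direction, and to construct a host from the motive alone.

### 1.1. A motivic criterion

**Definition 1.1.** A *generic toric complete intersection* is a non-empty smooth projective variety of the following form. It is the closure, in a projective toric variety, of a locus $\{f_1=\dots=f_s=0\}\subset\mathbb G_m^n$, where the non-zero coefficients of the Laurent polynomials $f_j$ are algebraically independent over $\mathbb Q$.

The supports of the $f_j$ are arbitrary. Thus very general complete intersections of any multidegree are examples, as are very general hyperelliptic curves. Products of Fermat hypersurfaces are also examples, because their coefficients can be rescaled freely.

We write $\mathrm U(\mathcal A)$ for the noncommutative motive of $\mathcal A$ with integral coefficients (see §2).

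**Theorem 1.2.** *For a smooth and proper dg category $\mathcal A$ over $\mathbb C$, the following are equivalent.*

1. *$\mathcal A$ embeds fully faithfully into $D(F)$ for a Fano generic toric complete intersection $F$.*
2. *$\mathrm U(\mathcal A)$ is a direct summand of $\mathrm U(Z)^{\oplus m}$ for some generic toric complete intersection $Z$ and some $m$.*

The proof has three steps.

- In §3 we embed $\mathcal A$ in a category obtained from copies of $D(Z)$ by attaching exceptional objects. For $Z$ a point, this is a theorem of Efimov [Efi].
- In §4 we encode the attached objects by a finite poset with a $2$-cocycle. The values of the cocycle are monomials in independent transcendental numbers, among them the coefficients of $Z$.
- In §5, the main step, we realise the glued category geometrically. The difficulty is that $Z$ and the cocycle depend on the *same* parameters. They must therefore stay linked under every deformation of the host.

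A version of the Cayley trick, given in Appendix A, then makes the host Fano.

### 1.2. Explicit classes of visitors

**Corollary 1.3.** *Let $X$ be a smooth projective variety and $Z$ a generic toric complete intersection. If the integral Chow motive $\mathfrak h(X)$ is a direct summand of a sum of Tate twists of $\mathfrak h(Z)$, then $X$ is a Fano visitor.*

**Corollary 1.4.** *The following smooth projective varieties are Fano visitors.*

1. *Those in the smallest class that contains a given generic toric complete intersection and the point, and is closed under these operations: flag bundles of arbitrary vector bundles, blow-ups along smooth centres in the class, smooth blow-downs, standard flops and Mukai flops.*
2. *Those whose integral Chow motive lies in the thick tensor subcategory generated by Tate motives and Fermat hypersurfaces.*
3. *Rational threefolds whose intermediate Jacobian is, as an abelian variety, a direct factor of a power of $\operatorname{Jac}(C)$. Here $C$ is a very general hyperelliptic curve, a very general plane curve or a Fermat curve.*

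No positivity is required of the bundles or centres in (1).

These results do not settle Bondal's question in general. Genericity is used in an essential way, and we do not determine which motives satisfy condition (2) of Theorem 1.2. The proof gives no useful bound on the dimension of the host.

## 2. Background on categories and motives

### 2.1. Categories and gluing

By a *category* over a field of characteristic zero we mean a smooth and proper, idempotent complete, pretriangulated dg category. All functors are derived. We write $\mathcal A\subset\mathcal B$ for a fully faithful functor.

Functors $\Phi\colon\mathcal A\to\mathcal B$ form the category $\mathcal A^{\rm op}\otimes\mathcal B$, and each has adjoints $\Phi^L,\Phi^R$ [TV]. The group $K_0(\mathcal A^{\rm op}\otimes\mathcal B)$ is the group of morphisms $\mathrm U(\mathcal A)\to\mathrm U(\mathcal B)$ of noncommutative motives [Tab]. Each of its elements is the class $[\Phi]$ of a functor. If $[\Phi]=0$, then $[\Phi^L]=[\Phi^R]=0$.

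A category is *directed* if it has a full exceptional collection. A functor out of a directed category has class zero exactly when it induces zero on $K_0$.

For $\gamma\colon\mathcal T\to\mathcal D$, the *gluing* $\mathcal T\ltimes_\gamma\mathcal D$ is generated by full subcategories $\mathcal T$ and $\mathcal D$ with
$$\operatorname{RHom}(t,d)=\operatorname{RHom}(\gamma t,d),\qquad \operatorname{RHom}(d,t)=0.$$
Every semiorthogonal decomposition arises in this way [KuL, Orl2]. Given $i\colon\mathcal T\subset\mathcal T'$ and $j\colon\mathcal D\subset\mathcal D'$, we have
$$\mathcal T\ltimes_\gamma\mathcal D\subset\mathcal T'\ltimes_{j\gamma i^L}\mathcal D'.\tag{1}$$

Put $G=\gamma^R$. The gluing is equivalent to the category of triples $(t,d,t\to Gd)$. A functor $\Phi'$ from $\mathcal A$ into it is a triple $(\alpha,\Phi,\phi\colon\alpha\to G\Phi)$, and its right adjoint is
$$\Phi'^R(t,d,t\to Gd)=\alpha^Rt\times_{\alpha^RGd}\Phi^Rd.\tag{2}$$
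Here the map $\Phi^R\to\alpha^RG$ corresponds to $\phi$ by adjunction.

### 2.2. From Chow motives to noncommutative motives

The next argument is that of [GO, Proposition 4.2].

**Lemma 2.1.** *If $\mathfrak h(X)$ is integrally a summand of a sum of $m$ Tate twists of $\mathfrak h(Z)$, then $\mathrm U(X)$ is a summand of $\mathrm U(Z)^{\oplus m}$.*

*Proof.* Write $\Delta_X=\sum b_i\circ a_i$ with homogeneous correspondences through $Z$. Lift them to the corresponding steps of the codimension filtration on $K_0$. The sum of the composites of the lifts is $[\mathcal O_\Delta]+\nu$, where $\nu$ has codimension greater than $\dim X$. Hence $\nu$ is nilpotent under composition, and the sum is invertible. ∎

## 3. From motivic summands to embeddings

We use Thomason's theorem [Tho]: a strictly full dense triangulated subcategory contains every object whose class lies in the image of its $K_0$.

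**Lemma 3.1.** *A functor $\Theta\colon\mathcal A\to\mathcal B$ of class zero factors as $\mathcal A\xrightarrow{\alpha}\mathcal T\xrightarrow{\beta}\mathcal B$, with $\mathcal T$ directed and $[\alpha]=[\beta]=0$. If $\mathcal B$ is defined over a subfield, then $\mathcal T$ and $\beta$ can be defined over it.*

*Proof.* Choose generators $A_0$ of $\mathcal A$ and $B_0$ of $\mathcal B$, the latter over the subfield. Put $A=A_0\oplus A_0[1]$ and $B=B_0\oplus B_0[1]$. The functor $\theta=\operatorname{RHom}(A,-)\otimes B$ generates a dense triangulated subcategory. By Thomason's theorem, $\Theta$ is a one-sided twisted complex on shifts $\theta_1,\dots,\theta_s$ of $\theta$. Its differentials lie in $\operatorname{REnd}(A)^{\rm op}\otimes\operatorname{REnd}(B)$.

Let $\mathcal T$ be generated by an exceptional collection $B_1,\dots,B_s$ with $\operatorname{RHom}(B_i,B_j)=\operatorname{REnd}(B)$ for $i<j$, and let $\beta(B_i)=B$. Replacing $B$ by $B_i$ in $\theta_i$, the same twisted complex defines $\alpha$. Both functors have class zero, because $[A]=[B]=0$. ∎

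**Proposition 3.2.** *Suppose that $\mathrm U(\mathcal A)$ is a summand of $\mathrm U(\mathcal B)^{\oplus m}$. Then*
$$\mathcal A\subset\mathcal T\ltimes_\gamma(\mathcal B\otimes\mathcal Q),$$
*where $\mathcal T$ is directed, $[\gamma]=0$, and $\mathcal Q$ is the derived category of an acyclic quiver.*

*Proof.* Tensoring with a discrete quiver reduces to $m=1$. Choose $\Phi_0\colon\mathcal A\to\mathcal B$ and $\Psi\colon\mathcal B\to\mathcal A$ with $[\Psi\Phi_0]=[\mathrm{id}]$.

*Step 1: an isometry.* Let $a,b$ be the projective representations of $A_2$, ordered so that $\chi(a,b)=1$. Let $x$ be a representation of the $3$-Kronecker quiver of dimension $(1,1)$, so that $\chi(x,x)=-1$. Take the disjoint union of $A_2$ and two such Kronecker quivers, and put $e=(a,x,0)$ and $f=(b,0,x)$. Then
$$\chi(e,f)=1,\qquad \chi(e,e)=\chi(f,f)=\chi(f,e)=0.$$
Set $\mathcal D=\mathcal B\otimes\mathcal Q$. The functor $\Phi=(\Psi^L\boxtimes e)\oplus(\Phi_0\boxtimes f)\colon\mathcal A\to\mathcal D$ satisfies $[\Phi^R\Phi]=[\mathrm{id}]$.

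*Step 2: a retraction.* Factor $\Phi^R\Phi\oplus\mathrm{id}[-1]=\beta_1\alpha_1$ through $\mathcal T_1$ by Lemma 3.1. Let $\mathcal D_1$ be the category of triples $(t,d,t\to\beta_1^R\Phi^Rd)$. The projection $\beta_1\alpha_1\to\Phi^R\Phi$ defines a functor $\Phi_1=(\alpha_1,\Phi)\colon\mathcal A\to\mathcal D_1$. Define $r\colon\mathcal D_1\to\mathcal A$ by
$$r(t,d)=\operatorname{cone}(\beta_1t\to\Phi^Rd).$$
Then $r\Phi_1\simeq\mathrm{id}$. By (2), both $r$ and $\Phi_1^R$ have the class of $(t,d)\mapsto\Phi^Rd$.

*Step 3: an embedding.* The counit gives a map $\epsilon\colon\Phi_1^R\simeq r\Phi_1\Phi_1^R\to r$, whose cone has class zero. Write this cone as $\alpha^RG_1$, with $G_1\colon\mathcal D_1\to\mathcal T_2$ and $\alpha\colon\mathcal A\to\mathcal T_2$ of class zero and $\mathcal T_2$ directed. Let $G$ be the fibre of the map $\alpha r\to G_1$ adjoint to $r\to\alpha^RG_1$. The square
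$$\begin{array}{ccc}\Phi_1^R&\longrightarrow&\alpha^RG\\ \downarrow&&\downarrow\\ r&\longrightarrow&\alpha^R\alpha r\end{array}\tag{3}$$
is cartesian, since both columns have cone $\alpha^RG_1$. Its top arrow corresponds to a map $\phi\colon\alpha\to G\Phi_1$. This gives a functor $\Phi_2=(\alpha,\Phi_1,\phi)$ into the gluing of $\mathcal T_2$ and $\mathcal D_1$.

Compose (3) with $\Phi_1$. The unit is a section of the left column, and $\alpha^R\phi$ is a section of the right column. The top arrow identifies the fibres of the two columns. Hence, by (2), the map
$$\Phi_2^R\Phi_2=\alpha^R\alpha\times_{\alpha^RG\Phi_1}\Phi_1^R\Phi_1\longrightarrow r\Phi_1\simeq\mathrm{id}$$
is an isomorphism. It is left inverse to the unit, so $\Phi_2$ is fully faithful.

Take $\mathcal T=\langle\mathcal T_2,\mathcal T_1\rangle$. Both gluings were along functors of class zero, so $[\gamma]=0$. ∎

## 4. Directed categories and twisted posets

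### 4.1. Twisted posets

Let $\Lambda=\mathbb Z^r$ and let $k=\mathbb Q(c_1,\dots,c_r)$ be purely transcendental. Let $P$ be a finite poset and $n$ a normalised $\Lambda$-valued $2$-cocycle on its nerve. Consider the $k$-linear category with objects $P$, one generator $e_{pq}\colon p\to q$ for each $p\le q$, and composition
$$e_{qs}e_{pq}=c^{\,n(p,q,s)}e_{ps}.$$
We write $D(P,n)$ for its category of perfect contravariant modules and $h_p$ for the representable modules. It is directed, and up to equivalence it depends only on the class of $n$ in $H^2(P,\Lambda)$. For $n=0$ we write $D(P)$, which is defined over $\mathbb Q$.

**Lemma 4.1.** *We have $D(P)\subset D(\mathbb F_1^{\,P})$, where $\mathbb F_1$ is the blow-up of $\mathbb P^2$ at a point.*

*Proof.* Let $E$ be the exceptional curve. Then $R\Gamma(\mathcal O(E))=\mathbb Q$ and $R\Gamma(\mathcal O(-E))=0$. Send $h_p$ to $\mathcal O(\sum_{q\le p}E_q)$, where $E_q$ comes from the factor indexed by $q$. ∎

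**Lemma 4.2.** *Let $\operatorname{sd}P$ be the poset of non-empty chains and $\lambda=\max\colon\operatorname{sd}P\to P$. Then $\lambda^*\colon D(P,n)\to D(\operatorname{sd}P,\lambda^*n)$ is fully faithful.*

*Proof.* The cocycle is a coboundary on $P_{\le p}$. Hence $(\lambda_!\lambda^*h_p)(p')$ is the homology of the poset of chains $\sigma\subset P_{\le p}$ with $\max\sigma\ge p'$. This poset is empty unless $p'\le p$. In that case $\sigma\mapsto\sigma\cap P_{\ge p'}$ retracts it onto the contractible poset $\operatorname{sd}[p',p]$. So the counit $\lambda_!\lambda^*h_p\to h_p$ is an isomorphism. ∎

Let $\mathcal C$ be the ordinary category with objects $P$ and $\operatorname{Hom}(p,q)=\Lambda$ for $p\le q$, where composition is addition twisted by $n$. A functor $g\colon Q\to\mathcal C$ from a finite poset induces $g_!\colon D(Q)\to D(P,n)$. If $Q_0\subset Q$ is closed downwards, we write $k_{Q\setminus Q_0}$ for the quotient $k_Q/k_{Q_0}$ of constant modules.

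**Lemma 4.3.** *Every $M\in D(P,n)$ is a shift of $g_!k_{Q\setminus Q_0}$ for some $Q$, $Q_0$ and $g$.*

*Proof.* Call a presheaf of spaces on $\mathcal C$ *finite* if it is built from representables by finite colimits. For presheaves of spectra we also allow shifts. The assignment $p\mapsto h_p$ extends to an exact functor $L$ from finite presheaves of spectra to $D(P,n)$.

The positive stable homotopy groups of spheres are finite [Ser]. Therefore
$$\operatorname{Hom}(X,X')\otimes_{\mathbb Z[\Lambda]}k\simeq\operatorname{Hom}(LX,LX')$$
for shifts of representables, and hence for all finite objects. Multiplying a morphism by a non-zero scalar does not change its cone. So the essential image of $L$ is closed under cones, and $M\simeq LX$ for some $X$.

A suspension of $X$ is the suspension spectrum of a finite pointed presheaf. The terminal presheaf is finite, since $P$ is finite and $B\Lambda$ is a torus. Thus a shift of $M$ is the cone of the linearisation of a map $X_0\to X_1$ of finite presheaves of spaces. We view this map as a finite presheaf on $\mathcal C\times[1]$.

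Any finite presheaf is a colimit of representables indexed by a finite poset. To see this, model presheaves by simplicial sets over the nerve, with the contravariant model structure [Lur, §§2.1.4, 2.2.1]. A fibrant replacement of a finite simplicial set is a filtered union of finite right anodyne extensions. So every morphism between such objects is represented by a map of finite simplicial sets, and these objects are closed under homotopy pushouts. Finally, a finite simplicial set receives a cofinal map from a finite poset [Lur, §4.2.3].

We obtain a functor $Q'\to\mathcal C\times[1]$ from a finite poset. Then $X_1$ is the colimit over $Q'$, and $X_0$ is the colimit over the fibre $Q'_1$ above $1$. Take
$$Q_0=Q'_1\times\{0\},\qquad Q=Q_0\cup(Q'\times\{1\})\subset Q'\times[1].$$
The subset $Q_0$ is closed downwards and $Q'\times\{1\}$ is cofinal, which proves the claim. ∎

**Proposition 4.4.** *Every directed category over $k$ embeds in some $D(P,n)$.*

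*Proof.* By induction on the length of an exceptional collection, it suffices to embed $D(k)\ltimes_MD(P,n)$ for $M=g_!k_{Q\setminus Q_0}$.

Let $P'=P\sqcup Q\sqcup\{a\}$. Add the relations $p<q$ when $p\le g(q)$, and $a<q$ when $q\notin Q_0$. Extend $\mathcal C$ to $P'$ by $\operatorname{Hom}(p,q)=\operatorname{Hom}_{\mathcal C}(p,gq)$, with the trivial twist on $Q\cup\{a\}$. This defines a cocycle $n'$. The category $D(P,n)$ is the subcategory of modules in $D(P',n')$ supported on $P$.

Let $S$ be the injective module at $a$. It is exceptional and vanishes on $P$, so $\operatorname{RHom}(h_p,S)=0$ for $p\in P$. Moreover $S|_Q=k_{Q\setminus Q_0}$.

Let $j$ be the inclusion of $Q\cup\{a\}$. The counit $j_!j^*S\to S$ is an isomorphism outside $P$, and its fibre is $g_!(S|_Q)=M$. For $N$ supported on $P$ we have $\operatorname{RHom}(j_!j^*S,N)=0$. Hence $\operatorname{RHom}(S[-1],N)=\operatorname{RHom}(M,N)$. So $S[-1]$ and $D(P,n)$ generate the required gluing. ∎

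For $r=0$, Proposition 4.4 and Lemma 4.1 show that every directed category over $\mathbb Q$ embeds in $D(\mathbb F_1^s)$ for some $s$.

### 4.2. Removing algebraic extensions

In this subsection $k\subset\mathbb C$ is generated over $\mathbb Q$ by a transcendence basis of $\mathbb C$. Any finite collection of categories and functors over $k$ is defined over a subfield generated by finitely many basis elements. So Proposition 4.4 still applies.

**Lemma 4.5.** *Let $\mathcal S$ be directed over $k$ and let $M\in\mathcal S_{\mathbb C}$. There are a directed category $\mathcal S'$ and a functor $\Phi\colon\mathcal S'\to\mathcal S$, both over $k$, and an exceptional object $E\in\mathcal S'_{\mathbb C}$ with $\Phi(E)\simeq M$.*

*Proof.* By Proposition 4.4 we may assume that $\mathcal S=D(P,n)$, composing at the end with an adjoint of the embedding. Then $M$ is a complex of projective modules in degrees $[a,b]$. It is defined over a finite extension $k'=k(\xi)\subset\mathbb C$, and we may assume that its degree $d$ is at least $2$.

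Let $B$ be the $k$-linear category with objects $0,1,2$ and
$$\operatorname{Hom}(0,1)=U:=k+k\xi,\qquad \operatorname{Hom}(1,2)=\operatorname{Hom}(0,2)=k',$$
with composition given by multiplication. Its space of relations $R=\ker(U\otimes_kk'\to k')$ has dimension $d$. Let $E_1$ be the module with value $k'$ at each object. Each embedding $\sigma\colon k'\to\mathbb C$ over $k$ gives a $B_{\mathbb C}$-module $E_1^\sigma$ of dimension $(1,1,1)$. Its self-extensions are computed by
$$\mathbb C^3\longrightarrow(U\oplus k')_{\mathbb C}^\vee\longrightarrow R_{\mathbb C}^\vee.$$
The last map is dual to $u\otimes v\mapsto(\sigma(v)u,\sigma(u)v)$. The space $R_{\mathbb C}$ has the basis $(\xi-\tau(\xi))\otimes\varepsilon_\tau$, where the $\varepsilon_\tau$ are the primitive idempotents of $k'\otimes_k\mathbb C$. The images of these vectors are linearly independent, so $\operatorname{Ext}^2=0$. The Euler characteristic is $1$ and the endomorphisms are scalars, so $E_1^\sigma$ is exceptional. Comparing the actions of $1$ and $\xi$ shows that $\operatorname{Hom}(E_1^\tau,E_1^\sigma)=0$ for $\tau\ne\sigma$.

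Take $\mathcal S'=D(B^{\otimes s})$ with $s>b-a+1$. Let $E'$ be the $s$-th external power of $E_1$ over $k'$, and put $E=E'\otimes_{k'}\mathbb C$. The $k$-linear functor $\Phi_0=\operatorname{RHom}(E',-)\otimes_{k'}M$ satisfies
$$\Phi_0(E)=\bigoplus_\sigma\operatorname{RHom}(E'^\sigma,E)\otimes M^\sigma=M\oplus J,$$
where $J$ is a complex of projectives in degrees greater than $b+1$.

Represent $\Phi_0$ by a bounded complex $C^\bullet$ of sums of elementary functors $N\mapsto N(x)\otimes h_p$. Each elementary functor sends $E$ to one indecomposable projective. By the gap in degrees, the image of $C^b(E)\to C^{b+1}(E)$ is a direct summand. Reducing modulo the radical, we find a sum $C'$ of some of the elementary summands of $C^{b+1}$ such that this image projects isomorphically onto $C'(E)$.

The complex $\Phi=[\cdots\to C^b\to C']$ is defined over $k$, and $\Phi(E)\simeq\tau_{\le b}\Phi_0(E)\simeq M$. ∎

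**Proposition 4.6.** *Let $\mathcal D$ be a category over $k$, let $\mathcal T$ be directed over $\mathbb C$, and let $\gamma\colon\mathcal T\to\mathcal D_{\mathbb C}$ have class zero. Then $\mathcal T\ltimes_\gamma\mathcal D_{\mathbb C}\subset(\mathcal S\ltimes_{\gamma'}\mathcal D)_{\mathbb C}$ for a directed category $\mathcal S$ and a functor $\gamma'$ over $k$.*

*Proof.* Lemma 3.1 gives $\gamma=\beta\alpha$, with $\beta\colon\mathcal S_0\to\mathcal D$ defined over $k$ and $\mathcal S_0$ directed. The category $\mathcal T\ltimes_\alpha\mathcal S_{0,\mathbb C}$ is obtained from $\mathcal S_{0,\mathbb C}$ by attaching exceptional objects one at a time.

Suppose that one stage is embedded in $\mathcal S_{\mathbb C}$, and that the next object is attached along $M$. By Lemma 4.5, the embedding extends to an embedding of the next stage in $(\mathcal S'\ltimes_\Phi\mathcal S)_{\mathbb C}$. We end with $i\colon\mathcal S_0\subset\mathcal S$ over $k$ and $j\colon\mathcal T\subset\mathcal S_{\mathbb C}$ such that $i^Lj\simeq\alpha$. Take $\gamma'=\beta i^L$. ∎

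## 5. Toric models of glued categories

Let $Z\subset T$ be a generic toric complete intersection, defined by $f_j=\sum_{a\in A_j}c_{j,a}x^a$. Normalise the equations so that $0\in A_j$ and $c_{j,0}=1$. Let $c_1,\dots,c_r\in\mathbb C$ be algebraically independent numbers that include the remaining coefficients, and put $k=\mathbb Q(c_1,\dots,c_r)$.

### 5.1. A rigid total space

Let $\Pi^m\subset\mathbb P^{m+1}$ be the hyperplane $\sum y_i=0$. The *boundary* of a subvariety of a toric variety is its intersection with the toric boundary.

**Lemma 5.1.** *There are a smooth projective toric blow-up $T_W$ of a product of projective spaces, and characters $\mu_1,\dots,\mu_r$ extending to morphisms $T_W\to\mathbb P^1$, with the following properties. Let $W\subset T_W$ be the preimage of the product of the hyperplanes $\Pi$, and let $\partial$ be its boundary.*

1. *$W$ is smooth and $\partial$ has simple normal crossings. All closed strata, including $W$, have full exceptional collections over $\mathbb Q$.*
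2. *$R\Gamma(W,\bigwedge^p\mathcal T_W(-\log\partial))$ is $\mathbb Q$ for $p=0$ and vanishes for $p>0$.*
3. *The generic fibre $Y=W\cap\mu^{-1}(c)$ is smooth and has a birational morphism to $Z$ over $k$.*

*Proof.* Start with $\mathbb P^{n+1}\times\prod_j\mathbb P^{|A_j|-1}$, with coordinates $(1:x_1:\dots:x_n:w)$ and $(y_{j,a})_{a\in A_j}$. To the parameter $c_{j,a}$ attach the character $y_{j,a}/(y_{j,0}x^a)$. For each other parameter add a factor $\mathbb P^2$, and use the ratio of its first two coordinates. In the torus, the fibre over $c$ is
$$\{f_1=\dots=f_s=0\}\setminus\{1+\textstyle\sum x_i=0\}.$$

A sequence of blow-ups along orbit closures makes the characters and the map to $T$ regular [DP]. This gives (3), by generic smoothness and transversality.

The variety $W$ is obtained from a product of projective spaces by blowing up strata. So (1) follows by induction from the blow-up and projective bundle formulas.

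Such blow-ups preserve the logarithmic tangent bundle under pullback. On $\Pi^m$ that bundle is $\Omega^1(1)$ [DK], whose positive exterior powers are acyclic by Bott's formula. This proves (2). ∎

### 5.2. Splitting the parameters

Fix $N\ge1$ and put $\mathbb I=\{1,\dots,r\}\times\{0,\dots,N\}$. Enlarge the torus of $T_W$ by coordinates $z_i$, $i\in\mathbb I$, subject to
$$\prod_{j=0}^Nz_{\nu,j}=\mu_\nu\qquad(1\le\nu\le r).$$
Choose a smooth projective toric compactification $T_0$ on which the projection to $T_W$ and all the maps $z_i$ to $\mathbb P^1$ are regular. Let $\pi\colon V_0\to W$ be the preimage of $W$.

Choose algebraically independent numbers $\zeta_i$ with $\prod_j\zeta_{\nu,j}=c_\nu$. On $V_{0,\mathbb C}$ put
$$u_i=z_i/\zeta_i,\qquad D_i=\{u_i=1\},\qquad D_I=\bigcap_{i\in I}D_i.$$
The equations of $V_0$ are torus translates of general members of base point free systems. By Bertini's theorem, $V_0$ is smooth, and the $D_i$ together with its boundary have simple normal crossings.

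Call $I\subset\mathbb I$ *incomplete* if for each $\nu$ it omits some $(\nu,j)$. Then $D_I$ is birational over $W$ to a product of $W$ with a projective space. Hence
$$R\pi_*\mathcal O_{D_I}=\mathcal O_W.\tag{4}$$
At the other extreme, $D_{\mathbb I}\to Y_{\mathbb C}$ is a birational morphism of smooth varieties.

Let $p\colon V_1\to V_0$ be the fibre product of the conic bundles $\operatorname{Bl}_{D_i\times0}(V_0\times\mathbb P^1)$. Write $E_i$ for the exceptional divisors and $E_I$ for their intersections. The normal bundle of $E_i$ has degree $-1$ on its ruling. By the Künneth formula,
$$Rp_*R\mathcal Hom(\mathcal O_{E_I},\mathcal O_{E_{I'}})=\mathcal O_{D_{I'}}\qquad\text{for }I\subset I'.\tag{5}$$

Let $\mathcal W$ and $\mathcal V_0$ be the stacks of $\ell$-th roots of $W$ and $V_0$ along each boundary divisor. Script letters denote base change to $\mathcal V_0$, and we still write $\pi$ for the maps to $\mathcal W$. Boundary divisors with coefficients in $\frac1\ell\mathbb Z$ define line bundles on these stacks. Pushing forward to the coarse space rounds their coefficients down.

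The derived category of a root stack has a semiorthogonal decomposition into derived categories of strata [BLS]. Hence $D(\mathcal W)$ is directed over $\mathbb Q$. We always take $\ell$ so large that $\pi^*\partial/\ell$ has coefficients less than $\frac12$.

**Lemma 5.2.** *Let $I$ be incomplete. Let $\epsilon$ be a boundary divisor on $D_I$ with coefficients in $[0,\frac12]\cap\frac1\ell\mathbb Z$, and put $\mathcal F=R\pi_*\mathcal O_{\mathcal D_I}(\epsilon)$. If $\Delta$ is the diagonal of $\mathcal W_{\mathbb C}$, the counit induces an isomorphism*
$$\mathbb C=R\Gamma(\mathcal W,\mathcal F)\xrightarrow{\ \sim\ }\operatorname{RHom}(\Delta^*\Delta_*\mathcal O,\mathcal F).$$

*Proof.* For a set $S$ of boundary divisors of $W$, let $B_S$ be their sum and $\mathcal W_S\subset\mathcal W$ the corresponding reduced stratum. The coefficients of $\epsilon+\pi^*B_S/\ell$ lie in $[0,1)$. By (4), for a vector bundle $G$ pulled back from $W$,
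$$\operatorname{RHom}_{\mathcal W}(G(-B_S/\ell),\mathcal F)=R\Gamma(W,G^\vee).\tag{6}$$
These identifications are compatible with inclusions of the sets $S$. The Koszul resolution therefore gives $\operatorname{RHom}(G|_{\mathcal W_S},\mathcal F)=0$ for $S\ne\emptyset$.

The bundle $\Omega^1_{\mathcal W}(\log)$ is pulled back from $W$. Its restriction to $\mathcal W_S$ is an extension of a trivial bundle by $\Omega^1_{\mathcal W_S}(\log)$. By induction on $q$, we get $\operatorname{RHom}(\Omega^q_{\mathcal W_S}(\log),\mathcal F)=0$ for $S\ne\emptyset$.

The residue complex resolves $\Omega^q_{\mathcal W_S}$ by $\Omega^q_{\mathcal W_S}(\log)$ and logarithmic forms on deeper strata. Together with (6) and Lemma 5.1(2), this shows that $\operatorname{RHom}(\Omega^q_{\mathcal W_S},\mathcal F)$ vanishes unless $S=\emptyset$ and $q=0$. In that case it is $\mathbb C$.

By the local Hochschild–Kostant–Rosenberg theorem for orbifolds [ACH], the sheaf $\mathcal H^{-q}(\Delta^*\Delta_*\mathcal O)$ is the direct image of the sheaf of $q$-forms on the inertia stack. The inertia stack consists of $\mathcal W$ and copies of the $\mathcal W_S$ with $S\ne\emptyset$. Only the structure sheaf of the identity component contributes, which proves the lemma. ∎

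### 5.3. Realising the gluing

We now attach a line bundle with fractional boundary coefficients to each simplex of a triangulation. This device is inspired by Bondal's description of toric derived categories through a real torus [Bon].

**Proposition 5.3.** *Let $\mathcal Q$ be the derived category of an acyclic quiver, and let $\gamma\colon D(P,n)\to D(Y)\otimes\mathcal Q$ be a functor over $k$. For suitable $N$ and $\ell$, there is a directed category $\mathcal E$ over $\mathbb Q$ such that*
$$\big(D(P,n)\ltimes_\gamma(D(Y)\otimes\mathcal Q)\big)_{\mathbb C}\subset D(\mathcal V_1)\otimes\mathcal E_{\mathbb C}.$$

*Proof.* **Step 1: topological data.** Choose Hermitian line bundles $L_1,\dots,L_r$ on the order complex of $P$ whose Chern classes are the components of $[n]$. The sign convention is fixed by (7) below. Choose $N$ and continuous sections $s_{\nu,0},\dots,s_{\nu,N}$ of $L_\nu$ with $\max_j|s_{\nu,j}|\ge2$ everywhere. Construct $V_0$ for this $N$.

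Let $H$ be the sum of the zero and polar divisors of all the $z_i$ on $V_0$. Let $H_W$ be the analogous sum for the $\mu_\nu$ on $W$. Then $\pi^*H_W\le H$. Let $d$ be the dimension of the order complex, and choose a rational $\delta>0$ such that $(2d+1)\delta H$ has coefficients at most $\frac12$.

By Lemma 4.2 and (1), we may replace $P$ by the face poset of an arbitrarily fine barycentric subdivision. For a closed simplex $\sigma$ put
$$J(\sigma)=\{i\in\mathbb I:\ |s_i|\ge1\text{ on }\sigma\},\qquad I(\sigma)=\mathbb I\setminus J(\sigma).$$
The set $I(\sigma)$ increases with $\sigma$. It is incomplete once the subdivision is fine.

Trivialise $L_\nu|_\sigma$ by $v_{\sigma,\nu}=s_i/|s_i|$, for some $i=(\nu,j)\in J(\sigma)$. For $i=(\nu,j)\in J(\sigma)$ and $\tau\le\sigma$, choose continuous real functions with
$$s_i=|s_i|\,e^{2\pi\sqrt{-1}\,\theta_{\sigma,i}}v_{\sigma,\nu}\ \text{ on }\sigma,\qquad v_{\tau,\nu}=e^{2\pi\sqrt{-1}\,g_{\tau\sigma,\nu}}v_{\sigma,\nu}\ \text{ on }\tau,$$
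and $g_{\sigma\sigma}=0$. The coboundary of $g$ is the usual integral Chern cocycle. After changing $n$ by a coboundary, we thus have
$$g_{\rho\tau}+g_{\tau\sigma}-g_{\rho\sigma}=-n(\rho,\tau,\sigma).\tag{7}$$
For $i=(\nu,j)\in J(\sigma)$, the function
$$m_{\tau\sigma,i}=\theta_{\tau,i}+g_{\tau\sigma,\nu}-\theta_{\sigma,i}\tag{8}$$
is a constant integer. These integers satisfy
$$m_{\rho\tau,i}+m_{\tau\sigma,i}-m_{\rho\sigma,i}=-n_\nu(\rho,\tau,\sigma).\tag{9}$$

Each $\theta$ and $g$ lifts the argument of a ratio of two sections, on a set where both have norm at least $1$. By uniform continuity, their oscillations tend to zero with the mesh. Keep the integers $n$ and $m$. Replace each $\theta$ and $g$ by a rational constant, so that (7) and (8) hold with error at most $\delta$ in each component. Choose $\ell$ divisible by the denominators of these constants and of $\delta$.

**Step 2: a category over $\mathbb Q$.** Put $\lambda_{\sigma\sigma}=0$, and for $\tau<\sigma$ put
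$$\lambda_{\tau\sigma}=-\sum_\nu g_{\tau\sigma,\nu}\operatorname{div}(\mu_\nu)-\delta H_W.$$
The approximate form of (7) gives
$$\lambda_{\rho\sigma}-\lambda_{\rho\tau}-\lambda_{\tau\sigma}+\operatorname{div}\big(\mu^{n(\rho,\tau,\sigma)}\big)\ge0.$$
So we can define a sheaf of algebras on $\mathcal W$, over $\mathbb Q$, by
$$\mathcal R=\bigoplus_{\tau\le\sigma}\mathcal O(\lambda_{\tau\sigma})\,e_{\tau\sigma},\qquad e_{\tau\sigma}e_{\rho\tau}=\mu^{n(\rho,\tau,\sigma)}e_{\rho\sigma}.$$

Let $\mathcal G$ be its category of perfect right modules. It is generated by copies $M\mapsto M_\sigma$ of $D(\mathcal W)$. These satisfy
$$\operatorname{RHom}(M_\tau,M'_\sigma)=\operatorname{RHom}(M,M'(\lambda_{\tau\sigma}))$$
for $\tau\le\sigma$, and there are no morphisms otherwise. In particular, $\mathcal G$ is directed.

On the generic fibre of $\mu$, the divisors $\lambda_{\tau\sigma}$ vanish and $\mu=c$. The functor $\gamma$ therefore gives a bounded complex of coherent left $\mathcal R$-modules on that fibre, with a commuting action of the quiver. Coherent modules, and bounded complexes of them, extend from a localisation. We obtain such a complex $\Gamma$ on all of $\mathcal W$, over $\mathbb Q$. Its components $\Gamma_\sigma\in D(\mathcal W)\otimes\mathcal Q$ restrict to $\gamma(h_\sigma)$.

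Tensoring over $\mathcal R$ with $\Gamma$ and taking cohomology defines a functor
$$\psi\colon\mathcal G\to\mathcal Q,\qquad\psi(M_\sigma)=R\Gamma(\mathcal W,M\otimes\Gamma_\sigma).$$

**Step 3: a diagram of exceptional objects.** Put
$$b_\sigma=\sum_{i\in J(\sigma)}\theta_{\sigma,i}\operatorname{div}(z_i)+2\delta(\dim\sigma)H,\qquad A_\sigma=\mathcal O_{\mathcal E_{I(\sigma)}}(b_\sigma).$$
Push $A_\sigma$ forward along the graph $\mathcal V_1\to\mathcal V_1\times\mathcal W$ of $\pi$, and place the result in the copy indexed by $\sigma$. This gives an object $K_\sigma\in D(\mathcal V_1)\otimes\mathcal G_{\mathbb C}$.

For $\tau<\sigma$, let $u^{m_{\tau\sigma}}=\prod_{i\in J(\sigma)}u_i^{m_{\tau\sigma,i}}$. Consider the divisor
$$\epsilon=\operatorname{div}(u^{m_{\tau\sigma}})+b_\sigma-b_\tau+\pi^*\lambda_{\tau\sigma}$$
on $D_{I(\sigma)}$. The functions $z_i$ with $i\in I(\sigma)$ are non-zero constants there. The approximate form of (8), together with $\pi^*H_W\le H$ and $\dim\sigma>\dim\tau$, gives
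$$0\le\epsilon\le(2d+1)\delta H.$$
For $\tau=\sigma$ take $\epsilon=0$.

By base change, (5) and Lemma 5.2, for all $\tau\le\sigma$ we have
$$\operatorname{RHom}(K_\tau,K_\sigma)=\operatorname{RHom}\big(\Delta^*\Delta_*\mathcal O,\ R\pi_*\mathcal O_{\mathcal D_{I(\sigma)}}(\epsilon)\big)=\mathbb C.$$
This space is spanned by the morphism of sheaves $\kappa_{\tau\sigma}=u^{m_{\tau\sigma}}e_{\tau\sigma}$.

On $D_{I(\sigma)}$, the product of the $u_{\nu,j}$ with $(\nu,j)\in J(\sigma)$ is $\mu_\nu/c_\nu$. Writing $n=n(\rho,\tau,\sigma)$, equation (9) gives
$$\kappa_{\tau\sigma}\kappa_{\rho\tau}=(\mu/c)^{-n}\mu^{n}\kappa_{\rho\sigma}=c^{\,n}\kappa_{\rho\sigma}.\tag{10}$$
So the $K_\sigma$ form a diagram with the required cocycle.

**Step 4: the gluing functor.** Pull back from $Y_{\mathbb C}$ to $\mathcal E_{\mathbb I}$ and push forward to $\mathcal V_1$. This defines a functor
$$\iota\colon D(Y_{\mathbb C})\otimes\mathcal Q\to D(\mathcal V_1)\otimes\mathcal Q.$$
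The stack $\mathcal E_{\mathbb I}$ is a product of $\mathcal D_{\mathbb I}$ with projective lines, and its normal bundle is the sum of the bundles $\mathcal O(-1)$ on these lines. Positive exterior powers of the normal bundle are therefore acyclic over $\mathcal D_{\mathbb I}$. Pullback from $Y_{\mathbb C}$ to $\mathcal D_{\mathbb I}$ is fully faithful, so $\iota$ is fully faithful.

We have $(1\otimes\psi)K_\sigma=A_\sigma\otimes\pi^*\Gamma_\sigma$. On $\mathcal E_{\mathbb I}$ the divisors $b_\sigma$ and $\pi^*\lambda_{\tau\sigma}$ vanish, and every $u_i$ equals $1$. Restriction to $\mathcal E_{\mathbb I}$ thus gives a morphism of twisted diagrams of complexes
$$A_\sigma\otimes\pi^*\Gamma_\sigma\longrightarrow\iota\gamma(h_\sigma).\tag{11}$$
By the same acyclicity, it becomes an isomorphism after applying $\iota^L$.

Let $P^+$ be $P$ with a greatest element $\infty$ adjoined, and put
$$\mathcal E=(\mathcal G\ltimes_\psi\mathcal Q)\otimes D(P^+).$$
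In $D(\mathcal V_1)\otimes\mathcal E_{\mathbb C}$, consider the objects $K_\sigma\boxtimes h_\sigma$ and the subcategory $\operatorname{im}(\iota)\boxtimes h_\infty$. The last factor kills all morphisms that do not respect the order of $P^+$. By Step 3, the former objects are a strong exceptional collection generating $D(P,n)_{\mathbb C}$. By (11), their gluing functor to the latter subcategory is $\gamma$. ∎

### 5.4. Removing the roots

**Lemma 5.4.** *We have $D(\mathcal V_1)\subset D(V)$, where $V$ is cut out in a smooth projective toric variety by sections of globally generated line bundles. All coefficients of these sections, in the monomial bases, are algebraically independent.*

*Proof.* Let $B$ be a toric divisor of $T_0$. In $\operatorname{Bl}_{B\times0}(T_0\times\mathbb P^1)$, its preimage has two components. Repeat this construction with one of the components until there are $\ell$ of them, say $C_1,\dots,C_\ell$. We get a flat toric morphism $q$ to $T_0$. By induction along the tower,
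$$Rq_*\mathcal O\Big(\sum_{i\in S}C_i\Big)=\mathcal O\qquad\text{for }S\subsetneq\{1,\dots,\ell\}.$$

Consider the bundle $\bigoplus_{0\le i<\ell}\mathcal O(C_1+\dots+C_i)$. Its derived relative endomorphism algebra has entries $\mathcal O$ on and above the diagonal, and $\mathcal O(-B)$ below it. This is also the endomorphism algebra of the relative generator $\bigoplus_{0\le i<\ell}\mathcal O(iB/\ell)$ on the root stack. Relative tilting embeds the derived category of the root stack in that of the tower, compatibly with base change.

Let $T'\to T_0$ be the fibre product of the towers for all $B$. It is a smooth projective toric variety. With $V=V_1\times_{T_0}T'$, we obtain $D(\mathcal V_1)\subset D(V)$.

The blow-up of a general point of $\mathbb P^1\times\mathbb P^1$ is a general tautological divisor in $\mathbb P(\mathcal O(1,0)\oplus\mathcal O(0,1))$. Pull back one such toric threefold along each $z_i\colon T'\to\mathbb P^1$, and take the fibre product over $T'$. In this smooth toric variety, $V$ is cut out by the tautological divisors and the linear equations of $W$.

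These equations belong to complete base point free systems, since they are pulled back along toric morphisms with connected fibres. Take sections with algebraically independent coefficients. A torus translation normalises the linear equations, and the zero locus becomes $V$ for some algebraically independent tuple $\zeta$. All such tuples are conjugate under $\operatorname{Aut}(\mathbb C)$, so our tuple arises too. ∎

## 6. Fano hosts

### 6.1. Proof of Theorem 1.2

An embedding splits off the motive, so (1) implies (2).

Assume (2). By Proposition 3.2, we have $\mathcal A\subset\mathcal T\ltimes_\gamma(D(Z)\otimes\mathcal Q)$ with $[\gamma]=0$. Extend the normalised coefficients of $Z$ to a transcendence basis of $\mathbb C$. By Proposition 4.6, we may replace $\mathcal T$ and $\gamma$ by data defined over $k=\mathbb Q(c_1,\dots,c_r)$, where the $c_\nu$ are finitely many basis elements including those coefficients.

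Construct $W$ and $Y$ for these parameters. We have $D(Z)\subset D(Y)$ by Lemma 5.1(3), and $\mathcal T\subset D(P,n)$ by Proposition 4.4. Now (1), Proposition 5.3 and Lemma 5.4 give
$$\mathcal A\subset D(V)\otimes\mathcal E_{\mathbb C},$$
with $\mathcal E$ directed over $\mathbb Q$. By Proposition 4.4 and Lemma 4.1, this embeds in $D(V\times\mathbb F_1^s)$ for some $s$. Proposition A.1, applied to $V\times\mathbb F_1^s$, provides the Fano host. ∎

### 6.2. Proofs of the corollaries

Corollary 1.3 follows from Theorem 1.2 and Lemma 2.1.

For Corollary 1.4(1), the motivic hypothesis holds for $Z$ and for a point. It is preserved by flag bundles, blow-ups and blow-downs, by the usual integral formulas. Standard flops and Mukai flops preserve integral Chow motives by [LLW] (see also [FHP, §3]).

For (2), the motive is a summand of a finite sum of twists of motives of products of Fermat hypersurfaces. Each of these motives is a summand of the motive of one sufficiently large product, which we take as $Z$.

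For (3), the threefold $X$ is birationally dominated by an iterated blow-up of $\mathbb P^3$ in points and smooth curves $\Gamma_i$. So $\mathfrak h(X)$ is a summand of a sum of Tate motives and the motives $\mathfrak h_1(\Gamma_i)(1)$. Morphisms between these pieces are triangular with respect to weight. Those between the pieces of weight three are the homomorphisms of the Jacobians.

Hence $\mathfrak h(X)$ is a sum of Tate motives and $M(1)$. Here $M$ is the summand of $\bigoplus\mathfrak h_1(\Gamma_i)$ corresponding to the intermediate Jacobian of $X$. By hypothesis, $M$ is a summand of a sum of copies of $\mathfrak h_1(C)$. Take $Z=C$. ∎

## Appendix A. A Cayley trick with repeated coordinates

We combine the Cayley trick [Orl1], which was used for Fano hosts in [KKLL], with the wedge construction on toric varieties (see [BBCG]).

**Proposition A.1.** *Let $T$ be a smooth projective toric variety. Let $V\ne\emptyset$ be cut out by sections of globally generated line bundles $L_1,\dots,L_s$, all of whose coefficients are algebraically independent. Then $D(V)\subset D(F)$ for a Fano generic toric complete intersection $F$.*

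*Proof.* Let $x_i$ be the Cox coordinates of $T$, of classes $d_i$. Choose an ample class $\sum a_id_i$ with all $a_i$ positive integers, and put $m_i=ma_i$ for $m\gg0$.

Add coordinates $x_{i,1},\dots,x_{i,m_i}$ of class $d_i$, and take the quotient in the same GIT chamber. The supports of semistable points involve the same sets of classes as before, so the action is still free. We obtain a smooth projective toric variety $T^+\supset T$ with the same Picard group and nef cone.

Extend the equations of $V$ to $T^+$ using new independent coefficients, and let $V^+$ be their zero locus. Put $\mathbf P=\prod_i\mathbb P^{m_i-1}$, with hyperplane classes $\eta_i$. Define
$$F=\Big\{\sum_{j=1}^{m_i}x_{i,j}y_{i,j}=0\text{ for all }i\Big\}\subset V^+\times\mathbf P.$$

The bilinear equations define a smooth subvariety of $T^+\times\mathbf P$, as one sees by differentiating in the $x_{i,j}$. So $F$ is smooth by Bertini's theorem.

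Each system $|L_j|$ maps $T^+$ onto a variety of dimension at least $m>s$. Hence $V^+$ is irreducible. The fibres of $F\to V^+$ are connected, so $F$ is connected. Rescaling the $y_{i,j}$ shows that $F$ is a generic toric complete intersection. By adjunction,
$$-K_F=m\sum_ia_id_i-\sum_jL_j+\sum_i(m_i-1)\eta_i,$$
which is ample for large $m$.

Finally, $F$ contains $V\times\mathbf P$ with normal bundle
$$\bigoplus_i\mathcal O(d_i)\boxtimes\Omega^1_{\mathbb P^{m_i-1}}(1).$$
By Bott's formula, the positive exterior powers of this bundle have zero derived direct image on $V$. Pulling back to $V\times\mathbf P$ and pushing forward to $F$ is therefore fully faithful. ∎
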